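\documentclass[a4paper, 11pt]{article}
\title{The optimal Nash-constructible Smith sequence\\ for finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\maketitle

\begin{abstract}
F. Priziac proved that the Smith sequence of an algebraic involution is compatible with the Nash-constructible filtration of C. McCrory and A. Parusi\'nski, up to a loss of one degree. We extend this sequence to every finite group $G$ and determine the optimal loss. It is the least integer $p$ such that the $2^p$-th exterior power of the canonical class in $H^1(G;I)$ vanishes, where $I$ is the augmentation ideal of $\Z_2[G]$. The same criterion, read in equivariant cohomology, gives the exact loss on each compact Nash $G$-manifold. For free actions on compact varieties, the loss on $k$-chains is at most $\lceil\log_2(k+1)\rceil$ whatever the group, and this bound is sharp for every $k$.
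\end{abstract}
\footnote{Keywords: weight filtration, real algebraic varieties, finite group actions, Smith exact sequence, Nash-constructible functions, Nash manifolds, group cohomology.}

\section{Introduction}

The weight filtration of P. Deligne (\cite{Del}) has a counterpart, due to B. Totaro (\cite{Tot}), on the Borel-Moore homology modulo $2$ of real algebraic varieties. In \cite{MCP}, C. McCrory and A. Parusi\'nski obtained it from a filtration $\Na$ of the complex of semialgebraic chains, the Nash-constructible filtration. F. Priziac began the study of its behaviour under finite group actions in \cite{Pri}. For $G=\{1,\sigma\}$, he showed that every invariant chain $c\in\Na_\alpha C_k(X)$ is of the form $c_{|X^G}+(1+\sigma)c'$ with $c'\in\Na_{\alpha+1}C_k(X)$. This gives a filtered Smith exact sequence, which he applied to additive invariants in \cite{PriEW}. Equivariant weight filtrations and arc-symmetric quotients have since been constructed for all finite groups, and the quotients also for compact groups (\cite{PriEW}, \cite{PriQ}, \cite{PriC}). To our knowledge, the filtered Smith sequence has remained confined to involutions.

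In this article, we establish it for every finite group $G$, with the best possible loss of degree. The basic question is to write an invariant chain of degree $\alpha$ as a norm $\sum_{g\in G}gc'$, with $c'$ of degree $\alpha+p$ and $p$ as small as possible. Let $I$ be the augmentation ideal of $\Z_2[G]$ and let $\omega\in H^1(G;I)$ be the class of the cocycle $g\mapsto g-1$. The optimal loss turns out to be
$$d(G)=\min\left\{p\geq0~|~\omega^{2^p}=0\ \text{ in }\ H^{2^p}(G;\Lambda^{2^p}I)\right\}.$$
We prove this one action at a time. On a compact Nash manifold $M$ with a generically free action, a loss of $p$ suffices for the chains of top dimension if and only if $\omega^{2^p}$ vanishes in the equivariant cohomology of $M$ (theorem \ref{cut}). On an arbitrary $G$-variety, an invariant chain is then a sum of transfers from the fixed sets of the $2$-subgroups $Q$, with losses $d(N_G(Q)/Q)$, none of which can be lowered (theorem \ref{smith}).

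The criterion has concrete consequences. For a free action on a compact variety, the loss on $k$-chains is at most $\lceil\log_2(k+1)\rceil$, independently of $G$, and this is sharp (proposition \ref{free}). The loss $d(G)$ is at most one exactly when $4$ does not divide $|G|$. It equals $2$ for all cyclic and dihedral $2$-groups of order at least $4$, it equals $3$ for all generalized quaternion $2$-groups, and it equals $\lfloor n/2\rfloor$ for the symmetric group $\mathfrak S_n$. It is at least the $2$-rank of $G$, and can exceed it by an arbitrary amount.

Two ideas come from \cite{Pri}: to cut a double covering by means of a Nash classifying map, and to pass from fundamental chains to all chains by multiplying Nash-constructible functions. The class $\omega$ is the reduction modulo $2$ of the Berstein-Schwarz class (\cite{Ber}, \cite{Sch}). Its tensor powers bound the Schwarz genus, which S. Smale used to count the branchings of algorithms (\cite{Sma}). The complex of exterior powers of the group ring is the one that defines A. V. Zarelua's exterior cohomology (\cite{Zar}, \cite{Pir}).
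\\

In section \ref{sec_chains}, we describe the Nash-constructible filtration on a Nash manifold in terms of polynomials in signs. In section \ref{sec_obs}, we show that the exterior powers of $\omega$ obstruct the cutting of a manifold. In section \ref{sec_cut}, we prove that there is no other obstruction. The Smith sequence is deduced in section \ref{sec_smith}, and section \ref{sec_values} is devoted to computations of $d(G)$.

\section{Semialgebraic chains and polynomials in signs} \label{sec_chains}

Throughout, $G$ is a finite group and $\Z_2$ is the field with two elements. Homology and cohomology have coefficients in $\Z_2$ unless otherwise stated. Varieties are reduced separated schemes of finite type over $\R$. In a $G$-variety, each orbit is assumed to lie in an affine open set. We use equivariant compactification, the equivariant Chow lemma and equivariant resolution of singularities (see \cite{Pri} section 3 and \cite{Kol} chapter 3).

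We regard a chain of $C_k(X)$ as a semialgebraic function $X(\R)\to\Z_2$ with support of dimension at most $k$, modulo those with support of smaller dimension. If $c$ is invariant under a subgroup $Q$, we put $\tr_Q^Gc=\sum_{gQ\in G/Q}gc$. We write $\tr^G$ for the norm $\tr^G_1$.

\begin{de}[\cite{MCP} section 3] Let $\alpha\geq-k$. A chain $c\in C_k(X)$ belongs to $\Na_\alpha C_k(X)$ if there is a Nash-constructible function $\varphi$ such that, outside a semialgebraic set of dimension less than $k$, $\varphi$ is divisible by $2^{k+\alpha}$ and $c=2^{-k-\alpha}\varphi \bmod 2$. For $\alpha<-k$, $\Na_\alpha C_k(X)=0$.
\end{de}

The definition applies also to compact Nash manifolds. We need the following results of \cite{MCP} (section 3, with Theorem 3.6 for (N2), and Theorem 2.1 combined with the equality of the geometric and Nash-constructible filtrations for (N3)).
\begin{itemize}
\item[(N1)] The $\Na_\alpha C_*$ are subcomplexes, equal to $C_*$ for $\alpha\geq0$. They are preserved by pushforward along proper regular morphisms and along Nash maps between compact Nash manifolds. The Nash-constructible functions on a compact Nash manifold form a ring containing the locally constant functions, and they pull back along such Nash maps.
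\item[(N2)] If $Y$ is a closed subvariety of $X$, the sequence
$$0\to\Na_\alpha C_*(Y)\to\Na_\alpha C_*(X)\to\Na_\alpha C_*(X\setminus Y)\to0$$
is exact.
\item[(N3)] Let $X$ be nonsingular and projective of dimension $n$, and let $c\in C_n(X)$ have its boundary supported in a simple normal crossing divisor $\bigcup D_i$. For $\alpha\geq-n$, we have $c\in\Na_\alpha C_n(X)$ if and only if $(\partial c)_{|D_i}\in\Na_\alpha C_{n-1}(D_i)$ for all $i$.
\end{itemize}

Nash manifolds will be affine, without boundary and of pure dimension, but not necessarily connected. A Nash $G$-manifold is one on which $G$ acts by Nash diffeomorphisms. It embeds equivariantly in an orthogonal representation by $x\mapsto(g^{-1}x)_{g\in G}$. The action is generically free if no $g\neq1$ fixes a connected component pointwise. For $M$ compact of dimension $n$, we put
$$\F_p(M):=\Na_{-n+p}C_n(M).$$
The fundamental chain $[M]$ is the function $1$. By (N1), $\F_p(M)\cdot\F_q(M)\subset\F_{p+q}(M)$.

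A compact Nash $G$-manifold $M$ can be identified with a union of components of $X(\R)$, for a nonsingular projective $G$-variety $X$. This is the argument of Artin and Mazur (\cite{BCR} section 8.4): $M$ lifts canonically, hence equivariantly, to an open subset of the nonsingular real locus of the normalization of its projective Zariski closure, and one resolves the singularities of the latter.

Given $\gamma\in C_n(M)$, we can then find an equivariant sequence of blowups $\pi:\widetilde X\to X$ and a $G$-stable simple normal crossing divisor $D$ that contains the support of the boundary of $\gamma\circ\pi$. We put $\widetilde M=\pi^{-1}(M)\subset\widetilde X(\R)$ and call $(\widetilde M,D)$ an adapted model. By (N2), $\F_p(\widetilde M)=\F_p(M)$. If $x_1,\dots,x_m$ are local equations of the components of $D$ through a point, then near that point $\gamma$ is a unique multilinear polynomial over $\Z_2$ in the functions $[x_i>0]$. Here $[\phi>0]$ denotes the characteristic function of $\{\phi>0\}$.

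\begin{de} A semialgebraic function from a Nash manifold to $\Z_2$ has local degree at most $p$ if, near every point, it coincides generically with a polynomial of degree at most $p$ in functions $[\phi>0]$, where the $\phi$ are Nash functions defined near that point.
\end{de}

\begin{lem} \label{local} Let $M$ be a compact Nash manifold of dimension $n$ and $\gamma\in C_n(M)$.
\begin{enumerate}
\item On an adapted model, $\gamma\in\F_p(M)$ if and only if all the above polynomials in the $[x_i>0]$ have degree at most $p$.
\item If $\gamma$ has local degree at most $p$, then $\gamma\in\F_p(M)$.
\end{enumerate}
\end{lem}

\begin{proof} The restriction of $\partial\gamma$ to $\{x_i=0\}$ is the partial difference of $\gamma$ in the variable $[x_i>0]$. For $p\geq0$, a multilinear polynomial has degree at most $p$ if and only if its partial differences have degree at most $p-1$, degree $-1$ meaning zero. The first assertion follows from (N3) by induction on $n$.

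For the second, finitely many functions $\phi$ suffice by compactness. We may take them nonzero and defined on connected open sets. Choose an adapted model such that $D$ also contains the inverse images of their zero sets. Locally, $\phi\circ\pi=x_1^{a_1}\cdots x_m^{a_m}\psi$ with $\psi$ divisible by no $x_i$. The zero set of $\psi$ lies in $D$, so it has codimension at least $2$, and $\psi$ has constant sign outside it. Thus $[\phi\circ\pi>0]$ has degree at most $1$ in the $[x_i>0]$, and the first assertion applies.
\end{proof}

\section{The obstruction classes} \label{sec_obs}

Let $T$ be a $G$-space and $A$ a bounded chain complex of $\Z_2[G]$-modules, with $A_j$ placed in cohomological degree $-j$. We denote by $H^*_G(T;A)$ the cohomology of the complex $\operatorname{Hom}_G(S_*(T\times EG),A)$, where $S_*$ stands for normalized singular chains. In particular, $H^0_G(T;A)$ is the group of homotopy classes of equivariant chain maps $S_*(T\times EG)\to A$. On a manifold, these groups agree with equivariant sheaf hypercohomology, for which we use the same notation.

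\begin{de} \label{def_d} Let $\omega\in H^1(G;I)$ be the class of the extension $0\to I\to\Z_2[G]\to\Z_2\to0$, and let $\omega^N\in H^N(G;\Lambda^NI)$ be its $N$-th power for the exterior product. We say that $\omega^N$ vanishes on $T$ if its image in $H^N_G(T;\Lambda^NI)$ is zero. We put
$$d(G,T):=\min\{p\geq0~|~\omega^{2^p}\text{ vanishes on }T\},\qquad d(G):=d(G,\mathrm{point}).$$
\end{de}

These numbers are finite since $\Lambda^{|G|}I=0$. We have $d(G,T)\leq d(G)$, with equality if $T$ has a fixed point. For a given $G$, computing $d(G)$ is a finite problem of linear algebra over $\Z_2$.

Consider the simplex with vertex set $G$, and let $\Delta_N$ be the union of its faces with at most $N$ vertices. The simplicial chain complex of $\Delta_N$ is
$$L^N:\quad\Lambda^N\Z_2[G]\to\cdots\to\Lambda^2\Z_2[G]\to\Z_2[G].$$
Let $\widetilde L^N$ be the kernel of the augmentation $L^N\to\Z_2$. Its only homology is $\Lambda^NI$, in degree $N-1$. Hence $H^1_G(T;\widetilde L^N)=H^N_G(T;\Lambda^NI)$.

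\begin{lem} \label{lift} The connecting homomorphism of $0\to\widetilde L^N\to L^N\to\Z_2\to0$ sends $1$ to $\omega^N$. Consequently:
\begin{enumerate}
\item the inclusion $\widetilde L^N\subset\widetilde L^{2N}$ sends $\omega^N$ to $\omega^{2N}$;
\item $\omega^N$ vanishes on $T$ if and only if there is an equivariant chain map $S_*(T\times EG)\to L^N$ preserving the augmentations.
\end{enumerate}
\end{lem}

\begin{proof} On the homogeneous bar resolution, lift $1$ to the cochain $(g_0,\dots,g_j)\mapsto g_0\wedge\cdots\wedge g_j$ for $j<N$. Its coboundary is
$$(g_0,\dots,g_N)\mapsto\partial(g_0\wedge\cdots\wedge g_N)=(g_1-g_0)\wedge\cdots\wedge(g_N-g_{N-1}),$$
which represents $\omega^N$. The two consequences follow by naturality and exactness.
\end{proof}

The next lemma explains why one step of the filtration doubles the exponent.

\begin{lem} \label{ghost} For every $G$-space $T$, the map $H^0_G(T;\widetilde L^N)\to H^0_G(T;\widetilde L^{2N})$ is zero.
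\end{lem}

\begin{proof} Let $A_N$ be the simplicial vector space whose $q$-simplices are the finite sums $z=\sum z_y\,y$ of singular $q$-simplices $y$ of $\Delta_N$, with $z_y\in\Z_2$ and $\sum z_y=0$. Barycentric subdivision gives an equivariant quasi-isomorphism from $\widetilde L^N$ to the normalized complex of $A_N$, compatible with the inclusions.

Let $E$ be the singular simplicial set of $T\times EG$. By the Dold-Kan correspondence, every class of $H^0_G(T;\widetilde L^N)$ is represented by an equivariant linear simplicial map $\Z_2[E]\to A_N$, that is, by an equivariant map of simplicial sets $E\to A_N$. Equivariantly homotopic maps represent the same class. It is therefore enough to show that the inclusion $A_N\to A_{2N}$ is equivariantly homotopic to zero as a map of simplicial \emph{sets}.

View a $q$-simplex $t$ of the simplicial interval as an affine function from the standard $q$-simplex to $[0,1]$. For singular $q$-simplices $y,y'$ of $\Delta_N$, let $h(y,y',t)$ be the pointwise convex combination $(1-t/2)y+(t/2)y'$. It is a singular simplex of $\Delta_{2N}$. The formula
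$$\Phi(z,t)=z+\sum_{y,y'}z_yz_{y'}\,h(y,y',t)$$
defines an equivariant map to $A_{2N}$. It is simplicial, since $h$ and $z\mapsto z\otimes z$ are. For $t=0$, the double sum equals $(\sum z_{y'})z=0$, so $\Phi(z,0)=z$. For $t=1$, the terms $(y,y')$ and $(y',y)$ cancel when $y\neq y'$, and the diagonal terms add up to $z$. So $\Phi(z,1)=0$.
\end{proof}

\begin{prop} \label{lower} Let $M$ be a compact Nash $G$-manifold. If $[M]=\tr^G\gamma$ with $\gamma\in\F_p(M)$, then $\omega^{2^p}$ vanishes on $M$.
\end{prop}

\begin{proof} Take an adapted model $(\widetilde M,D)$. Let $\Pol_j$ be the $G$-sheaf on $\widetilde M$ whose sections over $U$ are the locally constant functions $U\setminus D\to\Z_2$ that have degree at most $j$ in the $[x_i>0]$ near every point of $U$. Then $\Pol_0=\Z_2$. Let $D^{(j)}$ be the disjoint union of the intersections of $\widetilde M$ with $j$ distinct components of $D$. It is a compact $G$-manifold with a finite map $\nu_j$ to $\widetilde M$. The coefficients of the monomials of degree $j$ of a section of $\Pol_j$ do not depend on the choice of the local equations. They give an exact sequence of $G$-sheaves
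\begin{equation}\label{gr}
0\to\Pol_{j-1}\to\Pol_j\to\nu_{j*}\Z_2\to0.
\end{equation}

We show by induction on $i\leq p$ that the image of $\omega^{2^i}$ in $H^1_G(\widetilde M;\Pol_{p-i}\otimes\widetilde L^{2^i})$ is zero. By lemma \ref{local}, $\sum_gg\gamma\otimes g$ is an invariant section of $\Pol_p\otimes\Z_2[G]$, and its augmentation is $1$. This settles the case $i=0$.

Assume the claim for some $i<p$, and put $N=2^i$, $j=p-i$. Tensor (\ref{gr}) with $\widetilde L^N$. The image of $\omega^N$ in $H^1_G(\widetilde M;\Pol_{j-1}\otimes\widetilde L^N)$ is then the coboundary of a class in
$$H^0_G(\widetilde M;\nu_{j*}\Z_2\otimes\widetilde L^N)=H^0_G(D^{(j)};\widetilde L^N).$$
The inclusion $\widetilde L^N\subset\widetilde L^{2N}$ kills this class (lemma \ref{ghost}) and sends $\omega^N$ to $\omega^{2N}$ (lemma \ref{lift}). This proves the claim for $i+1$.

For $i=p$, we find that $\omega^{2^p}$ vanishes on $\widetilde M$. It remains to note that $\pi^*$ is injective in equivariant cohomology with coefficients in any $\Z_2[G]$-module. Indeed, in a given degree we may replace $EG$ by a highly connected Stiefel manifold $E$ with a free action. The map of closed manifolds $(\widetilde M\times E)/G\to(M\times E)/G$ preserves the fundamental classes modulo $2$. Injectivity follows from the projection formula and Poincar\'e duality with local coefficients.
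\end{proof}

\section{The cutting of a compact Nash manifold equipped with a finite group action} \label{sec_cut}

For a generically free action, the equality $[M]=\tr^G[A]$ means that the semialgebraic set $A$ meets almost every orbit in an odd number of points. For $G=\Z/2\Z$, such a set is a fundamental domain, and the cutting theorem of \cite{Pri} provides one in $\F_1(M)$. The following theorem gives the least possible degree for every group and every action. Its hypothesis is necessary for $[M]$ to be a norm at all.

\begin{theo} \label{cut} Let $M$ be a compact Nash $G$-manifold of dimension $n$ such that no element of order $2$ fixes a component of $M$ pointwise. For $p\geq0$, the following conditions are equivalent:
\begin{enumerate}
\item $[M]=\tr^G\gamma$ for some $\gamma\in\Na_{-n+p}C_n(M)$;
\item $(\Na_\alpha C_n(M))^G\subset\tr^G\Na_{\alpha+p}C_n(M)$ for all $\alpha$;
\item $\omega^{2^p}=0$ in $H^{2^p}_G(M;\Lambda^{2^p}I)$.
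\end{enumerate}
\end{theo}

We prepare the proof with three lemmas. The guiding idea is that a point of $\Delta_{2^p}$ consists of at most $2^p$ weighted elements of $G$. If these are placed at the leaves of a binary tree, we can select one of them by $p$ sign tests, moving each time to the heavier half.

Let $\Theta$ be the set of the $N=2^p$ leaves of the complete binary tree of depth $p$, and let $\Gamma$ be the automorphism group of this rooted tree. It has order $2^{N-1}$, hence odd index in the symmetric group $\mathfrak S(\Theta)$. Let $B_p$ be the chessboard complex on $G\times\Theta$: its simplices are the graphs of the injections $\lambda:A\to\Theta$, with $\emptyset\neq A\subset G$. The group $G\times\mathfrak S(\Theta)$ acts on it, and we put
$$K_p:=B_p/\Gamma.$$
The projection $B_p\to\Delta_N$ is $\Gamma$-invariant and injective on each closed simplex. So $K_p$ is a regular cell complex with an action of $G$, whose cells are the $\Gamma$-orbits $[\lambda]$ of simplices.

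\begin{lem} \label{transfer} There is an equivariant chain map $\tau$ from $L^{2^p}$ to the cellular chain complex of $K_p$ that preserves the augmentations.
\end{lem}

\begin{proof} This is an instance of the transfer of ramified coverings (\cite{Smi}). For a face $A$ of $\Delta_N$, choose an injection $\lambda:A\to\Theta$ and put $\tau(A)=\sum[s\circ\lambda]$, where the sum is over the cosets $\Gamma s\subset\mathfrak S(\Theta)$. Since $\mathfrak S(\Theta)$ is transitive on the injections, the sum does not depend on $\lambda$. Hence $\tau$ commutes with $G$ and with the boundary. It preserves the augmentations because the number of cosets is odd.
\end{proof}

\begin{lem} \label{tree} Let $Z$ be a Nash $G$-manifold with a generically free action, $f:Z\to K_p$ a continuous equivariant map and $T\subset Z$ an invariant compact set. On some invariant open semialgebraic neighbourhood of $T$, there is a function $\gamma$ of local degree at most $p$ such that $\tr^G\gamma=1$ generically.
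\end{lem}

\begin{proof} We use induction on $p$. Since $K_0=G$, for $p=0$ we take the characteristic function of $f^{-1}(1)$, which is a union of components of $Z$.

Let $p\geq1$. Let $\Theta_+$ and $\Theta_-$ be the two halves of $\Theta$, let $\Gamma'\subset\Gamma$ be the subgroup of index $2$ that preserves them, and put $\widetilde K=B_p/\Gamma'$. An element of $\Gamma\setminus\Gamma'$ fixes no leaf, hence no point of $B_p$. So $\widetilde K\to K_p$ is a double covering. Let $\beta:\widetilde K\to[-1,1]$ be the sum of the barycentric coordinates in $G\times\Theta_+$ minus the sum of those in $G\times\Theta_-$. This function is $G$-invariant, and odd under the deck involution. Discarding the coordinates in $G\times\Theta_-$ and rescaling gives a continuous equivariant map
$$\rho:\{\beta>-1\}\to K_{p-1}.$$

Let $\pi:\widetilde Z\to Z$ be the double covering induced by $f$, with its map $\widetilde f:\widetilde Z\to\widetilde K$. We are free to replace $Z$ by a relatively compact invariant open semialgebraic neighbourhood of $T$. By the Stone-Weierstrass theorem and a Nash tubular neighbourhood (\cite{BCR} Corollary 8.9.5), the covering is then classified by a Nash map to a real projective space. Thus $\widetilde Z$ is a Nash manifold and $\pi$ is a Nash covering. The action of $G\times\Z/2\Z$ on $\widetilde Z$ is Nash, because it covers a Nash action, and it is generically free.

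After shrinking $Z$ again, approximation and averaging give a $G$-invariant odd Nash function $b$ on $\widetilde Z$ with $|b-\beta\circ\widetilde f|<1/2$. We can arrange that $b$ vanishes identically on no component. Indeed, interpolation on finitely many free orbits followed by averaging gives a bounded $G$-invariant odd Nash function with this property, and we add a small generic multiple of it to $b$.

Apply the induction hypothesis to the manifold $\{b>-1/2\}$, the map $\rho\circ\widetilde f$ and the compact set $\pi^{-1}(T)\cap\{b\geq0\}$. We get a function $\gamma'$ on an open set $U'$. The set $U=Z\setminus\pi(\{b\geq0\}\setminus U')$ is an invariant open semialgebraic neighbourhood of $T$. For $z\in U$, put
$$\gamma(z)=\sum_{\pi(\tilde z)=z}[b(\tilde z)>0]\,\gamma'(\tilde z).$$
A term is identically zero near a point $\tilde z$ with $b(\tilde z)<0$, and all other points $\tilde z$ lie in $U'$. So $\gamma$ has local degree at most $p$. Generically, $\tr^G\gamma(z)=\sum_{\pi(\tilde z)=z}[b(\tilde z)>0]=1$, since $b$ is invariant, odd and generically nonzero.
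\end{proof}

To produce maps to $K_p$, we need an equivariant form of R. Thom's theorem that every homology class modulo $2$ of a finite complex is the image of the fundamental class of a closed smooth manifold (\cite{Tho}). We include a proof of this auxiliary fact. It uses a gluing familiar from the bordism of involutions (\cite{CF}).

\begin{lem} \label{thom} Let $G$ be a $2$-group acting simplicially on a finite complex $Y$, and let $z$ be an invariant simplicial $n$-cycle. There are a closed smooth $G$-manifold $Z$ of dimension $n$ and a continuous equivariant map $f:Z\to Y$ such that $f_*[Z]=[z]$ in $H_n(Y)$.
\end{lem}

\begin{proof} We use induction on $|G|$, starting from Thom's theorem. Let $\sigma$ be a central involution and $\overline G=G/\langle\sigma\rangle$. After two barycentric subdivisions, $F=Y^\sigma$ is a full subcomplex and the quotient map $q:Y\to Y/\sigma$ is simplicial. Write $z=z_0+(1+\sigma)y$, where $z_0$ is supported in $F$ and $y$ has no simplex in $F$. Since $(1+\sigma)\partial y$ has no simplex in $F$, both summands are cycles. Both are $G$-invariant. The induction hypothesis for the action of $\overline G$ on $F$ realizes $z_0$, so it remains to realize $(1+\sigma)y$.

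The chain $q_*y$ is a $\overline G$-invariant relative cycle of $(Y/\sigma,F)$. Let $\overline Y$ be the union of $Y/\sigma$ and the cone on $F$ (a point if $F$ is empty). Adding to $q_*y$ the cone on its boundary gives an invariant cycle of $\overline Y$. By induction, its class is realized by a $\overline G$-map $\bar f:\overline Z\to\overline Y$.

Let $u:Y\to[0,1]$ be the function, affine on simplices, equal to $0$ at the vertices of $F$ and to $1$ at the others. Then $u^{-1}(0)=F$. Sliding along the segments that join $u^{-1}(0)$ to $u^{-1}(1)$ gives an equivariant map $r:Y\to Y$ that sends $\{u\leq1/2\}$ into $F$ and is equivariantly homotopic to the identity relative to $F$. Both $u$ and $r$ descend to $Y/\sigma$. We extend them to the cone by zero and by the identity respectively.

Choose a smooth invariant function $\phi$ on $\overline Z$ with $|\phi-u\circ\bar f|<1/8$, and a regular value $a\in(1/8,3/8)$. The manifold with boundary $\overline R=\{\phi\geq a\}$ is sent by $\bar f$ into $(Y\setminus F)/\sigma$, while $r\circ\bar f$ sends $\{\phi\leq a\}$ into the cone. By excision,
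$$(r\circ\bar f)_*[\overline R,\partial\overline R]=[q_*y]\quad\text{in }H_n(Y/\sigma,F).$$
Pull back the double covering $Y\setminus F\to(Y\setminus F)/\sigma$ to $\overline R$. We obtain a compact smooth $G$-manifold $R$, on which $\sigma$ acts freely, and an equivariant map $f':R\to Y$.

Let $Z$ be obtained from $R$ by identifying $x$ with $\sigma x$ for $x\in\partial R$. An equivariant collar of $\partial R$ becomes the quotient of $\partial R\times(-1,1)$ by the free involution $(x,t)\mapsto(\sigma x,-t)$. So $Z$ is a closed smooth $G$-manifold, with $(Z/\sigma,Z^\sigma)=(\overline R,\partial\overline R)$. Since $r\circ f'$ sends $\partial R$ into $F$, it induces an equivariant map $f:Z\to Y$. The Smith homomorphism $H_n(Y/\sigma,Y^\sigma)\to H_n(Y)$, which lifts a chain and applies $1+\sigma$, is natural for equivariant maps (\cite{Bre} chapter III, section 3). It sends $[q_*y]$ to $[(1+\sigma)y]$, and on $Z$ it sends $[\overline R,\partial\overline R]$ to $[Z]$. Hence $f_*[Z]=[(1+\sigma)y]$.
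\end{proof}

\begin{proof}[Proof of theorem \ref{cut}] Condition 2 contains condition 1. Conversely, if $\tr^G\gamma=1$ and $c$ is invariant, then $c=\tr^G(\gamma c)$, so 1 implies 2. By proposition \ref{lower}, 1 implies 3.

Put $N=2^p$ and assume that $\omega^N$ vanishes on $M$. We shall construct a manifold that maps to $K_p$ and has degree one over the product of $M$ with a sphere. We cut it by lemma \ref{tree}, push the result forward, and then eliminate the sphere.
\\

\underline{(i) Reduction to a $2$-group.} Let $P$ be a Sylow $2$-subgroup of $G$. By hypothesis, its action is generically free. A $P$-equivariant map $G\to P$ induces a map of augmentation ideals that sends the restriction of $\omega$ to the corresponding class of $P$. So condition 3 holds for $P$. If $\tr^P\gamma=1$, then $\tr^G\gamma=[G:P]\cdot1=1$. We may therefore assume that $G$ is a $2$-group with a generically free action.
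\\

\underline{(ii) An invariant cycle.} Let $V=\R[G]^{N+1}$. Let $\mathbb S$ be the unit sphere of $V\oplus\R$, which contains $V$ by stereographic projection, and put $M'=M\times\mathbb S$. The points of $M'$ with nontrivial stabilizer form a set of codimension greater than $N$. Choose a smooth equivariant triangulation of $M'$ (\cite{Ill}), subdivided so that the stabilizer of each simplex fixes it pointwise. Denote by $s^\vee$ the cell dual to a simplex $s$.

The $N$-skeleton of the dual decomposition is a free $G$-complex. It maps equivariantly to $M$, so $\omega^N$ vanishes on it. By lemma \ref{lift} and freeness, there is an equivariant chain map $\psi$ from its cellular chain complex to $L^N$ that preserves the augmentations. With $\tau$ as in lemma \ref{transfer}, consider the invariant cellular chain
$$z=\sum_{\operatorname{codim}s\leq N}s\times\tau\psi(s^\vee)$$
of $M'\times K_p$, of dimension $\dim M'$. The terms of codimension $N$ are zero, because $L^N$ is zero in degree $N$. The boundary of $s^\vee$ is the sum of the cells dual to the simplices having $s$ as a facet. Hence
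$$\partial z=\sum_{\operatorname{codim}s\leq N}s\times\bigl(\tau\psi(\partial s^\vee)+\partial\tau\psi(s^\vee)\bigr)=0.$$
Since $\tau\psi$ preserves the augmentations, the projection of $z$ to $M'$ is $[M']$.
\\

\underline{(iii) Realization.} Apply lemma \ref{thom} to the barycentric subdivision of $M'\times K_p$. We get a closed smooth $G$-manifold $Z$, of the same dimension as $M'$, and equivariant maps $f_1:Z\to M'$ and $f_2:Z\to K_p$ with $f_{1*}[Z]=[M']$. A component of $Z$ fixed pointwise by some $g\neq1$ is sent by $f_1$ into a set of positive codimension. We discard these components, so that the action on $Z$ is generically free.

Every closed smooth $G$-manifold is equivariantly diffeomorphic to an affine Nash $G$-manifold (\cite{Kaw}), and we give $Z$ such a structure. By polynomial approximation, averaging, and the orthogonal retraction of a tubular neighbourhood onto $M'$, we replace $f_1$ by a homotopic equivariant Nash map. The equality $f_{1*}[Z]=[M']$ then holds between semialgebraic chains, since these are homologous cycles of top dimension.
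\\

\underline{(iv) Cutting of $M'$.} Lemma \ref{tree}, applied to $f_2$ with $T=Z$, and lemma \ref{local} give $\gamma_Z\in\F_p(Z)$ with $\tr^G\gamma_Z=[Z]$. By (N1), the chain $\gamma'=f_{1*}\gamma_Z$ belongs to $\F_p(M')$, and $\tr^G\gamma'=[M']$.
\\

\underline{(v) Cutting of $M$.} Let $\varphi$ be a Nash-constructible function on $M'$ representing $\gamma'$ in $\F_p(M')$. There is an invariant polynomial $\theta$ on $M\times V$, vanishing identically on no component, such that on $\{\theta\neq0\}$ the function $\varphi$ is divisible by $2^p$ and
$$\sum_{g\in G}2^{-p}\varphi(gx,gv)\equiv1 \bmod 2.$$
In one component from each $G$-orbit of components of $M$, choose a point $x_i$ with trivial stabilizer, together with $v_i\in V$ such that $\theta(x_i,v_i)\neq0$. Interpolation and averaging give an equivariant polynomial map $e:M\to V$ with $e(x_i)=v_i$. The invariant Nash function $\theta(x,e(x))$ then vanishes identically on no component of $M$. By (N1), the function $\varphi(x,e(x))$ is Nash-constructible. So $\gamma(x)=2^{-p}\varphi(x,e(x))\bmod2$ defines a chain of $\F_p(M)$, and $\tr^G\gamma=[M]$.
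\end{proof}

\section{The Nash-constructible Smith short exact sequence of a finite group} \label{sec_smith}

Let $X$ be any real algebraic $G$-variety. Fix a set $\mathcal Q$ of representatives of the conjugacy classes of $2$-subgroups of $G$, including the trivial subgroup. For such a subgroup $Q$, put $W_Q=N_G(Q)/Q$. We first decompose the invariant chains, by cutting a resolution of the Zariski closure of their support.

\begin{prop} \label{decomp} Every $c\in(\Na_\alpha C_k(X))^G$ can be written
$$c=\sum_{Q\in\mathcal Q}\tr_Q^Gc_Q,$$
with $c_Q\in\Na_{\alpha+d(W_Q)}C_k(X^Q)$ and $\tr_Q^Gc_Q\in\Na_\alpha C_k(X)$.
\end{prop}

\begin{proof} Assume $c\neq0$. The Zariski closure $Y$ of the support of $c$ is $G$-stable and of pure dimension $k$. Choose a nonsingular projective $G$-variety with an equivariant birational morphism to an equivariant compactification of $Y$, and let $M$ be its set of real points. By (N2), the $k$-chains of $X$ supported in $Y$ are identified with the $k$-chains of $M$, compatibly with the filtrations and the actions. We may thus work on $M$.

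For any $2$-subgroup $Q$, let $M_Q$ be the union of the components of $M$ whose pointwise stabilizer has $Q$ as a Sylow $2$-subgroup. The group $W_Q$ acts on $M_Q$, and in it the pointwise stabilizers of the components have odd order. Theorem \ref{cut} gives $\gamma_Q\in\F_{d(W_Q)}(M_Q)$ with $\tr^{W_Q}\gamma_Q=[M_Q]$.

Put $c_Q=\gamma_Qc$. This chain has degree at most $\alpha+d(W_Q)$ and is supported in the fixed set of $Q$. Moreover,
$$\tr_Q^Gc_Q=\tr_{N_G(Q)}^G\bigl(c_{|M_Q}\bigr)=\sum_{Q'\text{ conjugate to }Q}c_{|M_{Q'}},$$
which has degree at most $\alpha$. When we sum over $Q\in\mathcal Q$, each component of $M$ is counted once for every Sylow $2$-subgroup of its pointwise stabilizer. The number of these is odd, so the sum is $c$.
\end{proof}

\begin{de} For $Q\in\mathcal Q$ and $\alpha\in\Z$, we define the complex
$$T^{Q,\alpha}_*(X):=\{c\in\Na_{\alpha+d(W_Q)}C_*(X^Q)~|~\tr_Q^Gc\in\Na_\alpha C_*(X)\}.$$
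We denote by $\delta$ the chain map $c\mapsto((1+g)c)_{g\neq1}$.
\end{de}

\begin{theo} \label{smith} For every real algebraic $G$-variety $X$ and every $\alpha$, the sequence of complexes
$$0\to\bigoplus_{Q\in\mathcal Q}\tr_Q^GT^{Q,\alpha}_*(X)\to\Na_\alpha C_*(X)\xrightarrow{\ \delta\ }\delta\,\Na_\alpha C_*(X)\to0$$
is exact. For every $G$ and every $Q\in\mathcal Q$, exactness fails for some nonsingular projective $X$ if $d(W_Q)$ is replaced by a smaller integer.
\end{theo}

\begin{proof} The kernel of $\delta$ consists of the invariant chains, so by proposition \ref{decomp} we only have to see that the sum is direct. Let $c'$ be a function supported in $X^Q$, and let $x$ be a real point with stabilizer $H$. In the sum $\sum_{gQ}c'(g^{-1}x)$, only cosets with $gQg^{-1}\subset H$ contribute. The terms are constant on the $H$-orbit of such a coset, and this orbit has $[H:gQg^{-1}]$ elements. So $\tr_Q^Gc'$ vanishes at $x$ unless the Sylow $2$-subgroups of $H$ are conjugate to $Q$. The different summands are therefore carried by disjoint sets.

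For optimality, let $X_0=\PP(\R[W_Q]\oplus\R)$, of dimension $n=|W_Q|$, and let $X=G\times_{N_G(Q)}X_0$. Its fundamental chain is invariant and has degree $-n$. By the previous paragraph, any decomposition of it reduces to $[X]=\tr_Q^Gc_Q$. The only component of $X$ fixed pointwise by $Q$ is $X_0$. Hence $c_Q\in C_n(X_0)$ and $[X_0]=\tr^{W_Q}c_Q$. Since $W_Q$ fixes a real point of $X_0$, proposition \ref{lower} shows that $c_Q\notin\Na_{-n+d(W_Q)-1}C_n(X_0)$.
\end{proof}

\begin{rem} For $G=\Z/2\Z$, we have $\omega\neq0$ and $\Lambda^2I=0$, so $d(G)=1$. The two summands are $\Na_\alpha C_*(X^G)$ and the complex denoted $(1+\sigma)T^{\alpha+1}_*(X)$ in \cite{Pri}, and we recover Priziac's sequence.
\end{rem}

For a free action on a compact variety, the criterion gives a bound that does not involve the group.

\begin{prop} \label{free} Let $X$ be a compact $G$-variety such that $G$ acts freely on $X(\R)$. For all $k$ and $\alpha$,
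$$(\Na_\alpha C_k(X))^G\subset\tr^G\Na_{\alpha+\lceil\log_2(k+1)\rceil}C_k(X).$$
For every $k$, no smaller loss is valid for all such $G$ and $X$.
\end{prop}

\begin{proof} In the proof of proposition \ref{decomp}, the manifold $M$ now maps equivariantly to $X(\R)$, so the action on $M$ is free. Its equivariant cohomology is the cohomology of the $k$-manifold $M/G$ with local coefficients. Hence $\omega^{2^p}$ vanishes on $M$ as soon as $2^p>k$, and theorem \ref{cut} applies.

For sharpness, let $m>k$ be a power of $2$, and let $(\Z/m\Z)^k$ act freely by rotations on $\PP^1(\R)^k$. By lemma \ref{torus} below and theorem \ref{cut}, the fundamental chain requires the stated loss.
\end{proof}

\section{Values of the optimal loss} \label{sec_values}

Denote by $v_2$ the $2$-adic valuation, and by $r(G)$ the largest rank of an elementary abelian $2$-subgroup of $G$.

\begin{prop} \label{bounds} Let $H$ be a subgroup of $G$.
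\begin{enumerate}
\item We have $d(H)\leq d(G)$, with equality if $[G:H]$ is odd.
\item If $H$ is normal, then $d(G)\leq d(H)+d(G/H)$.
\item If $V$ is a faithful real representation of a Sylow $2$-subgroup of $G$, then
$$r(G)\leq d(G)\leq\min\bigl(v_2(|G|),\dim V\bigr).$$
\end{enumerate}
\end{prop}

\begin{proof} We use theorem \ref{cut} on $M=\PP(\R[G]\oplus\R)$, which has a fixed point. If $\tr^G\gamma=1$, the sum of the $g\gamma$ over representatives of the cosets $Hg$ has $H$-norm $1$. If $\tr^H\gamma=1$, then $\tr^G\gamma=[G:H]\cdot1$. This proves 1. For 2, take $\gamma$ on $M$ with $H$-norm $1$, and $\gamma_1$ on $M_1=\PP(\R[G/H]\oplus\R)$ with $G/H$-norm $1$. Their product on $M\times M_1$ has $G$-norm $1$.

For 3, we may assume that $G$ is a $2$-group. The first upper bound follows from $\Lambda^{|G|}I=0$. The second holds because $\F_{\dim V}$ contains all the chains of top dimension of $\PP(V\oplus\R)$. For the lower bound, let $G=(\Z/2\Z)^r$ with $r\geq1$. Then $\Delta_{2^r-1}$ is the sphere of the reduced regular representation. By lemma \ref{lift}, $\omega^{2^r-1}$ is the Euler class modulo $2$ of this representation. It is the product of the nonzero linear forms in the polynomial ring $H^*(G)$, so it is nonzero. Hence $\omega^{2^{r-1}}\neq0$.
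\end{proof}

In particular, $d((\Z/2\Z)^r)=r$, and $d(G)=2$ for a dihedral $2$-group of order at least $4$. Also $d(\mathfrak S_n)=\lfloor n/2\rfloor$, since the group of signed permutations of $\lfloor n/2\rfloor$ coordinates has odd index in $\mathfrak S_n$. The next two lemmas give lower bounds beyond the rank.

\begin{lem} \label{residue} Let $M$ be as in theorem \ref{cut}. Suppose that a central involution $\sigma$ fixes pointwise a nonempty $G$-stable compact Nash hypersurface $M_1$. Then $d(G,M)\geq1+d(G/\langle\sigma\rangle,M_1)$.
\end{lem}

\begin{proof} Let $\gamma\in\F_p(M)$ have norm $1$. By (N1), $\gamma_1=(\partial\gamma)_{|M_1}$ belongs to $\F_{p-1}(M_1)$. Its value at a generic point is the sum of the values of $\gamma$ on the two local sides of $M_1$. These sides are exchanged by $\sigma$, so $\tr^{G/\langle\sigma\rangle}\gamma_1=1$. We conclude by proposition \ref{lower}.
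\end{proof}

\begin{lem} \label{cup} Let $u_1,\dots,u_N\in H^*_G(M)$. Suppose that $u_j$ restricts to zero in $H^*_H(M)$ for every subgroup $H$ whose order divides $j$. If $u_1\cdots u_N\neq0$, then $\omega^N$ does not vanish on $M$.
\end{lem}

\begin{proof} In the barycentric subdivision of $\Delta_N$, let $U_j$ be the union of the open stars of the barycentres of the faces with $j$ vertices. It retracts equivariantly onto these barycentres, whose stabilizers have order dividing $j$. So $u_j$ vanishes on $M\times U_j$. Since the $U_j$ cover $\Delta_N$, the product $u_1\cdots u_N$ vanishes in $H^*_G(M\times\Delta_N)$.

If $\omega^N$ vanished on $M$, the chain map of lemma \ref{lift} and the Alexander-Whitney diagonal would give an equivariant section of $S_*(M\times EG)\otimes L^N\to S_*(M\times EG)$. Then $H^*_G(M)\to H^*_G(M\times\Delta_N)$ would be injective, a contradiction.
\end{proof}

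\begin{lem} \label{torus} Let $m_1,\dots,m_b\geq2$ be powers of $2$, and let $A=\prod\Z/m_i\Z$ act freely on $\mathbb T=\PP^1(\R)^b$ by rotating the factors. Then
$$\lfloor\log_2(b+1)\rfloor\leq d(A,\mathbb T)\leq\lceil\log_2(b+1)\rceil,$$
with equality on the right if all $m_i>b$.
\end{lem}

\begin{proof} The upper bound holds because $\mathbb T/A$ has dimension $b$. Assume $b\geq1$. A basis of $H^1(A)$ gives a basis $t_1,\dots,t_b$ of $H^1(\mathbb T/A)$, and $t_1\cdots t_b\neq0$. If all $m_i>b$, every subgroup of order at most $b$ lies in $2A$. Lemma \ref{cup} then applies with $u_j=t_j$, so $\omega^b$ does not vanish on $\mathbb T$.

In general, let $H$ have order dividing $j$. The ring $H^*(\mathbb T/H)$ is an exterior algebra, in which the $t_i$ span a space of dimension at most $\dim H^1(H)\leq v_2(j)$. So any product of $1+v_2(j)$ of the $t_i$ can serve as $u_j$. For $N=2^{q-1}$, we have $\sum_{j\leq N}(1+v_2(j))=2^q-1$. Hence $\omega^N$ does not vanish on $\mathbb T$ when $2^q-1\leq b$.
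\end{proof}

\begin{prop} \label{examples}
\begin{enumerate}
\item Let $G$ be an abelian $2$-group of rank $r$, with exactly $b$ cyclic factors of order at least $4$. Then
$$r+\lfloor\log_2(b+1)\rfloor\leq d(G)\leq r+\lceil\log_2(b+1)\rceil,$$
with equality on the right if these $b$ factors have order greater than $2b$. In particular, $d(\Z/2^a\Z)=2$ for $a\geq2$.
\item If $G$ is a generalized quaternion group of order $2^a\geq8$, then $d(G)=3$.
\end{enumerate}
\end{prop}

\begin{proof} 1. Write $G=(\Z/2\Z)^{r-b}\times\prod\Z/2m_i\Z$. It is enough to prove that $d(G)=r+d(A,\mathbb T)$, with the notation of lemma \ref{torus}. Let $B$ be the blowup of $\PP^2(\R)$ at the origin of $\R^2$. Let $G$ act on $M=\PP^1(\R)^{r-b}\times B^b$, by $x\mapsto-x$ on the first factors and by rotations on the others. This is a birational modification of a manifold with a fixed point, so $d(G,M)=d(G)$ by theorem \ref{cut} and (N2).

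Apply lemma \ref{residue} once for each factor, replacing the factor by its origin or by its exceptional curve. This gives $d(G)\geq r+d(A,\mathbb T)$. Conversely, choose a linear coordinate $x_i$ on each of the $r$ factors. The function $\prod[x_i>0]$ belongs to $\F_r(M)$ and has norm $1$ under the kernel of $G\to A$. Multiply it by the pullback, under the projection $M\to\mathbb T$, of a function with $A$-norm $1$. The result has $G$-norm $1$, which gives the reverse inequality.

2. The quotient of $G$ by its centre $\Z/2\Z$ is dihedral, so $d(G)\leq3$. Since $G$ contains $Q_8$, it remains to show that $d(Q_8)\geq3$. Let $Q_8$ act on $\R^4\subset\PP^4(\R)$ by quaternion multiplication, and blow up the origin. Lemma \ref{residue} gives $d(Q_8)\geq1+d(Q_8/\{\pm1\},\PP^3(\R))$. The latter action is free, and its equivariant cohomology is
$$H^*(S^3/Q_8)=\Z_2[x,y]/(x^2+xy+y^2,\ x^2y+xy^2),$$
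where $x$ and $y$ come from $H^1(Q_8/\{\pm1\})$. Both vanish on $\PP^3(\R)$, and $x^2$ vanishes on the three lens spaces $S^3/(\Z/4\Z)$. Since $x^2y\neq0$, lemma \ref{cup} with $u_1=y$ and $u_2=x^2$ gives $d(Q_8/\{\pm1\},\PP^3(\R))\geq2$.
\end{proof}

\begin{rem}
\begin{itemize}
\item Both groups of order $4$ have $d=2$. So a loss of one degree, as in \cite{Pri}, suffices for all actions of $G$ if and only if $4$ does not divide $|G|$.
\item By proposition \ref{examples}, both $d(G)-r(G)$ and $v_2(|G|)-d(G)$ are unbounded, already among abelian groups.
\end{itemize}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} I. Berstein, \emph{On the Lusternik-Schnirelmann category of Grassmannians}, Math. Proc. Cambridge Philos. Soc. 79 (1976).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bre} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

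\bibitem{CF} P. E. Conner, E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{Del} P. Deligne, \emph{Poids dans la cohomologie des vari\'et\'es alg\'ebriques}, Proc. ICM Vancouver, 1974.

\bibitem{Ill} S. Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978).

\bibitem{Kaw} T. Kawakami, \emph{Nash $G$ manifold structures of compact or compactifiable $C^\infty G$ manifolds}, J. Math. Soc. Japan 48 (1996).

\bibitem{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem{MCP} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, in Topology of stratified spaces, MSRI Publ. 58 (2011), arXiv:0807.4203.

\bibitem{Pir} M. Pirashvili, \emph{Symmetric cohomology of groups}, arXiv:1706.01367.

\bibitem{Pri} F. Priziac, \emph{Complexe de poids des vari\'et\'es alg\'ebriques r\'eelles avec action}, arXiv:1211.4152.

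\bibitem{PriEW} F. Priziac, \emph{Equivariant weight filtration for real algebraic varieties with action}, arXiv:1303.3031.

\bibitem{PriQ} F. Priziac, \emph{Quotients and invariants of $\mathcal{AS}$-sets equipped with a finite group action}, arXiv:1903.04790.

\bibitem{PriC} F. Priziac, \emph{Quotients of real algebraic sets and $\mathcal{AS}$-sets equipped with a linearizable compact group action}, arXiv:2607.05982.

\bibitem{Sch} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966).

\bibitem{Sma} S. Smale, \emph{On the topology of algorithms, I}, J. Complexity 3 (1987).

\bibitem{Smi} L. Smith, \emph{Transfer and ramified coverings}, Math. Proc. Cambridge Philos. Soc. 93 (1983).

\bibitem{Tho} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).

\bibitem{Tot} B. Totaro, \emph{Topology of singular algebraic varieties}, Proc. ICM Beijing, 2002.

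\bibitem{Zar} A. V. Zarelua, \emph{Exterior homology and cohomology of finite groups}, Proc. Steklov Inst. Math. 225 (1999).

\end{thebibliography}

\end{document}
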